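# Finding the smallest sufficient adjustment sets in polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Luo, Qin and Zhu (2024) recover the sufficient adjustment sets of an observational study by examining all $2^p$ subsets of the $p$ covariates. One of their main purposes is to find the smallest such sets. We show that these can be found in polynomial time. The causal graph is unknown and may be dense, the smallest sets may be large, and the treatment and outcome models are nonparametric. We assume faithfulness to a graph without hidden variables, and a linear or Gaussian copula model for the covariates with generic parameters. The method uses ranks of covariance submatrices, and any method confined to conditional independence tests needs exponentially many of them. More generally, for each fixed $e$, listing the sets that exceed the minimum size by at most $e$ takes $p^{e+\Theta(1)}$ queries. With two hidden covariates, even the smallest set requires exponentially many rank queries.

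## 1. Introduction

Consider a binary treatment $T$, potential outcomes $Y(0)$ and $Y(1)$, and pretreatment covariates $X$ indexed by $V=\{1,\ldots,p\}$. The mean of $Y(t)$ is identified when $Y(t)\perp\!\!\!\perp T\mid X$ and $0<P(T=1\mid X)<1$ (Rosenbaum and Rubin, 1983). Nonparametric adjustment deteriorates quickly with dimension, so one looks for a small $S\subseteq V$ with

$$Y(t)\perp\!\!\!\perp T\mid X_S. \tag{1}$$

Such an $S$ is a *sufficient adjustment set*. We fix $t$, write $\mathcal A_t$ for the collection of these sets, and write $k$ for their minimum size.

When the causal graph is known, a smallest set is a minimum cut in the moral graph of the ancestors of treatment and outcome (Acid and de Campos, 1996; van der Zander et al., 2019). The most efficient smallest set can be computed from the same graph (Smucler et al., 2022).

When the graph is unknown, iterated variable selection gives a set from which nothing can be removed (de Luna et al., 2011; Guo et al., 2022). That set can be much larger than $k$, because a smallest set need not contain any direct cause of $T$ or $Y(t)$. Luo et al. (2024) therefore examine every subset, and they regard the exponential cost as generally unavoidable. One could instead learn the graph first. Franquesa Monés et al. (2026) do so with $p^{O(s)}$ conditional independence tests, where $s$ is the largest undirected clique size of the essential graph, and they prove that $2^{\Omega(s)}$ tests are necessary. This is again exponential in the worst case.

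Our method uses the ranks of submatrices of the covariance matrix $\Sigma$. Rank constraints are an established tool for finding latent variables. Without latent variables, they identify nothing beyond what conditional independence identifies (Dong et al., 2024). We show that they can nevertheless reduce the cost of a search exponentially.

The closest earlier result concerns generic *undirected* Gaussian models. There the rank of $\Sigma_{A,B}$ equals the minimum size of a separator of $A$ and $B$, and Lugosi et al. (2021, §4.1) use this to find one. In a directed acyclic graph (DAG), colliders can make the rank smaller than the size of every separator. Our main technical result shows that whenever this happens, one can locate a pair of variables with a collider that contributes to the gap. After at most $\binom p2$ such pairs have been recorded, the gap closes.

To summarize, Theorem 1 finds a smallest sufficient adjustment set in polynomial time. To our knowledge, no such algorithm was known for an unknown Gaussian DAG of unrestricted structure. Theorem 2 lists all sets of size at most $k+e$, at a cost whose exponent depends on $e$ but not on $k$. Theorem 3 shows, in a query model, that conditional independence tests cannot achieve this, that the dependence on $e$ is optimal, and that hidden covariates cannot be allowed. All proofs are in the Appendix.

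## 2. A brief review of trek separation

Let $G$ be a DAG on $V$. For $U\subseteq V$, let $\mathrm{fa}(U)$ consist of $U$ and its parents, and let $\mathrm{an}(U)$ consist of $U$ and its ancestors. A set $W$ is *ancestral* if $\mathrm{an}(W)=W$. Its *moral graph* joins two members of $W$ if they are adjacent in $G$ or have a common child in $W$. We write $Z+v$ for $Z\cup\{v\}$ and $Z-v$ for $Z\setminus\{v\}$.

Let $\mathcal M(G)$ be the set of covariance matrices of the linear models

$$X_v=\sum_{u\to v}\lambda_{uv}X_u+\varepsilon_v,$$

where the errors are independent with finite variances $\omega_v>0$. Equivalently, $\Sigma\in\mathcal M(G)$ if

$$\Sigma^{-1}=\sum_{v\in V}\phi_v\phi_v^\top,\qquad \operatorname{supp}\phi_v\subseteq \mathrm{fa}(\{v\}),\quad \phi_v(v)>0. \tag{2}$$

For possibly overlapping $A,B\subseteq V$, put $r(A,B)=\operatorname{rank}\Sigma_{A,B}$. The matrix $\Sigma$ is *rank faithful* if each of these ranks takes its largest value over $\mathcal M(G)$ (Spirtes, 2013). This excludes only a Lebesgue null set of parameters $(\lambda,\omega)$.

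A *trek* from $A$ to $B$ is a pair of directed paths with a common source, the first ending in $A$ and the second in $B$. A pair of sets $(C,C')$ *t-separates* $A$ from $B$ if every such trek meets $C$ on its first path or $C'$ on its second. Sullivant et al. (2010, Theorem 2.8) prove that, for rank-faithful $\Sigma$, the rank $r(A,B)$ is the minimum of $|C|+|C'|$ over these pairs. We use their theorem in the following form, derived in Appendix A.1:

$$r(A,B)=\min_{U\cap U'=\emptyset}\Big\{\big|(A\cup\mathrm{fa}(U))\setminus U\big|+\big|(B\cup\mathrm{fa}(U'))\setminus U'\big|\Big\}. \tag{3}$$

Say that $S$ *separates* $A$ and $B$ if $r(A\cup S,B\cup S)=|S|$, that is, if their partial covariance given $S$ vanishes. Under rank faithfulness this is d-separation (Sullivant et al., 2010, §2.1). By Lauritzen (1996, Proposition 3.25),

$$S\text{ separates }A,B\iff S\text{ meets every }A\text{–}B\text{ path in the moral graph of }\mathrm{an}(A\cup B\cup S). \tag{4}$$

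Endpoints and paths of length zero count here. In particular, $S\cap \mathrm{an}(A\cup B)$ is a separator whenever $S$ is, so minimum separators lie in $\mathrm{an}(A\cup B)$.

For $Z\subseteq V$, let $\Theta^Z=(\Sigma_{Z,Z})^{-1}$. The *concentration graph* $H(Z)$ joins distinct $a,b\in Z$ when $\Theta^Z_{ab}\ne0$, equivalently when $Z-a-b$ does not separate them. By (4), this happens exactly when the moral graph of $\mathrm{an}(Z)$ has an $a$–$b$ path with no interior vertex in $Z$.

Finally, every positive definite $\Sigma$ satisfies

$$r(A,B)=|A\cap B|+\operatorname{rank}\Theta^{A\cup B}_{A\setminus B,\,B\setminus A}. \tag{5}$$

To see this, condition on $A\cap B$ and use that a positive definite $2\times2$ block matrix and its inverse have off-diagonal blocks of equal rank.

## 3. The proposed method

We adopt the graphical setting of Luo et al. (2024, §5), with pretreatment covariates.

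**Assumption 1.** The law of $(X,T,Y(t))$ is Markov and faithful to a DAG in which $T$ and $Y(t)$ have no children, and $0<P(T=1\mid X)<1$.

Let $G$ be the induced DAG on $V$, and let $A_T$ and $A_Y$ be the parents of $T$ and $Y(t)$. These are the active sets of the regressions of $T$ on $X$ and of $Y(t)$ on $X$ within the group $T=t$. They are determined by $2p$ conditional independence tests, each conditioning on all the other covariates. We treat them as inputs.

**Assumption 2.** The working matrix $\Sigma$ belongs to $\mathcal M(G)$ and is rank faithful.

**Proposition 1.** *Suppose Assumption 1 holds, and let $\zeta$ be a componentwise strictly increasing transformation.*

*(i) Each of the following matrices belongs to $\mathcal M(G)$:*

- *$\operatorname{Cov}(X)$, if $X$ follows a linear model on $G$;*
- *$\operatorname{Cov}\{\zeta(X)\}$, if $\zeta(X)$ is nonsingular normal;*
- *$\operatorname{Cov}\{\zeta(X)\mid T=0\}$, if $\zeta(X)$ is nonsingular normal within each treatment group.*

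*(ii) Under Assumption 2, $S\in\mathcal A_t$ if and only if $S$ separates $A_T$ and $A_Y$.*

The third case contains both covariate models of Luo et al. (2024). In all three cases, Assumption 2 asks only for rank faithfulness.

It remains to find a minimum separator of two given sets $A_0,B_0$. Let $W=\mathrm{an}(A_0\cup B_0)$. Neither $W$ nor its moral graph is known. We collect edges of this moral graph until they force a rank lower bound to be attained.

The first lemma certifies an edge once some separator of its endpoints is known. It is a greedy version of the collider tests of Shiragur et al. (2024).

**Lemma 1.** *Let $\Sigma\in\mathcal M(G)$ be rank faithful, and let $S\subseteq V-a-b$ separate $a$ and $b$. Add vertices other than $a,b$ to $S$ one at a time, preserving separation, until no addition is possible. Call the result $S^*$. Then $a$ and $b$ have a common child in $W$ if and only if $A_0\cup B_0\not\subseteq S^*+a+b$.*

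Finding a separator of an arbitrary pair can take exponentially many queries. The next lemma finds separators for the pairs we need.

Call $(A,B)$ *maximal* if adding any new vertex to either set increases $r(A,B)$. For such a pair, put $L=A\setminus B$ and $R=B\setminus A$. For $Z\subseteq A\cup B$, define

$$\rho(Z)=r(A\cap Z,B\cap Z)-|A\cap B\cap Z|.$$

A vertex $v\in Z$ is called

- *one-sided* if $v$ and its neighbours in $H(Z)$ all lie in $A$, or all lie in $B$;
- *reducing* if $\rho(Z-v)<\rho(Z)$.

To *peel* $(A,B)$, start from $Z=A\cup B$ and repeatedly delete any one-sided or reducing vertex.

**Lemma 2.** *Let $\Sigma\in\mathcal M(G)$ be rank faithful, and let $(A,B)$ be maximal. There is a set $E\subseteq A\cup B$ with the following properties.*

*(i) Suppose that $r(A,B)>|A\cap B|$ and that an ancestral set $W$ satisfies $r(A\cap W,B\cap W)=r(A,B)$. Then some $a\in L\cap E$ and $b\in R\cap E$ have a common child in $W$.*

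*(ii) Whatever choices are made, peeling continues until $Z$ is empty, and each vertex of $E$ is one-sided when it is deleted.*

The algorithm maintains a collection $\mathcal E$ of unordered pairs, initially empty.

1. Minimize over $\mathcal X\subseteq\mathcal E$ the function
$$g(\mathcal X)=r\Big(A_0\cup\bigcup\mathcal X,\ B_0\cup\bigcup(\mathcal E\setminus\mathcal X)\Big).$$
Let $A,B$ be the two arguments of $r$ at a minimizer.
2. Enlarge $(A,B)$, one vertex at a time, to a maximal pair of the same rank.
3. If $r(A,B)=|A\cap B|$, return $A\cap B$.
4. Peel $(A,B)$. For each $(a,b)\in L\times R$, take the set $Z$ just before the first of $a,b$ is deleted. If $Z-a-b$ separates them, apply Lemma 1, and add $\{a,b\}$ to $\mathcal E$ if they have a common child in $W$. Then go to Step 1.

The function $g$ is submodular, so Step 1 takes polynomial time (Schrijver, 2000).

**Theorem 1.** *For every DAG $G$, every rank-faithful $\Sigma\in\mathcal M(G)$ and all $A_0,B_0\subseteq V$, the algorithm returns a minimum separator of $A_0$ and $B_0$. It has at most $\binom p2+1$ rounds. Each round uses one submodular minimization on at most $\binom p2$ elements and $O(p^4)$ further rank evaluations.*

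*Consequently, under Assumptions 1 and 2, a smallest sufficient adjustment set can be computed from $(\Sigma,A_T,A_Y)$ in time polynomial in $p$.*

We count a rank evaluation as one step. For rational $\Sigma$, Gaussian elimination makes the total bit cost polynomial in the input length.

For an illustration, let $A_0=\{1,2,3\}$ and $B_0=\{6,7,8\}$. Let vertex $5$ have parents $4,6,7,8$, and let each of $1,2,3$ have parents $4,5$. The unique minimum separator is $\{4,5\}$, although $r(A_0,B_0)=1$. The first round enlarges $A_0$ to $\{1,\ldots,5\}$. Peeling deletes $1,2,3$ as one-sided and then $5$ as reducing, and the pairs $\{4,6\},\{4,7\},\{4,8\}$ are recorded. The second round has minimum rank two and returns $\{4,5\}$.

## 4. Extension to all small sufficient adjustment sets

Let $\kappa(I)$ be the minimum size of a sufficient adjustment set containing $I$. Theorem 1 computes it on taking $A_0=A_T\cup I$ and $B_0=A_Y\cup I$. Hence we can also compute

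$$K_I=A_T\cup A_Y\cup\{v:\kappa(I+v)=\kappa(I)\}. \tag{6}$$

This membership test parallels Lugosi et al. (2021, Lemma 19), with $\kappa$ in place of a single rank.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold.*

*(i) The graph $H(K_\emptyset)$ can be computed in polynomial time. Its minimum vertex cuts between $A_T$ and $A_Y$ are exactly the smallest sufficient adjustment sets.*

*(ii) For $e\ge0$, let $N_e$ be the number of members of $\mathcal A_t$ with at most $k+e$ elements, and let $b_e=\sum_{j\le e}\binom pj$. These members can be listed without repetition using $p^{O(1)}b_e$ rank evaluations and $p^{O(1)}(b_e+N_e)$ time. The implied constants are absolute.*

Thus $\mathcal A_t$ can be recovered in order of size, starting at polynomial cost however large $k$ is. The bound reaches that of exhaustive search only when $e$ is proportional to $p$.

## 5. Use in subsequent causal inference

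Suppose $E\{Y(t)^2\}<\infty$, and write $\pi_S=P(T=t\mid X_S)$. The nonparametric variance bound for estimating $E\{Y(t)\}$ by adjustment for $S\in\mathcal A_t$ is

$$\sigma^2(S)=\operatorname{Var}\{Y(t)\}+E\big[(\pi_S^{-1}-1)\operatorname{Var}\{Y(t)\mid X_S\}\big].$$

Smucler et al. (2022) minimize this over the smallest sets when the graph is known. Theorem 2 removes the need to know it.

**Corollary 1.** *Under Assumptions 1 and 2, a set minimizing $\sigma^2$ among the smallest sufficient adjustment sets can be computed from $(\Sigma,A_T,A_Y)$ in polynomial time.*

With data, we replace each rank by the number of singular values of $\widehat\Sigma_{A,B}$ exceeding a threshold $c$. Fix the tie-breaking rules, and let $\gamma$ be the smallest nonzero singular value among the submatrices that the population algorithm inspects.

**Proposition 2.** *If $A_T$ and $A_Y$ are selected correctly and $\|\widehat\Sigma-\Sigma\|\le c<\gamma/2$ in spectral norm, then the sample versions of the algorithms above return the population answers.*

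For fixed $p$, consistency therefore follows from consistent selection of $A_T,A_Y$, a root-$n$ consistent $\widehat\Sigma$, and thresholds with $c_n\to0$ and $n^{1/2}c_n\to\infty$. For normal $X$ and growing $p$, the condition on $\widehat\Sigma$ holds with $c=\gamma/3$ and probability $1-\delta$ once

$$n\ge C\,\|\Sigma\|^2\gamma^{-2}\{p+\log(1/\delta)\}, \tag{7}$$

where $C$ is an absolute constant (Wainwright, 2019, Chapter 6). The margin $\gamma$ can be very small, as can partial correlations (Uhler et al., 2013). We do not claim a polynomial sample size uniformly over the model.

## 6. Lower bounds

A *query algorithm* is given $A_T$ and $A_Y$ and asks questions that are answered exactly. An *independence query* asks about any conditional independence among the observed covariates, $T$ and $Y(t)$. A *rank query* asks for $r(A,B)$, where $A,B$ are sets of observed covariates. The algorithm may be adaptive and randomized, and it must succeed with probability at least $2/3$ on every model.

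**Theorem 3.** *For each statement below, there is a family of models with normal covariates and minimum size $k$ on which the stated worst-case bound holds. In (i) and (iii), let $1\le k<m$ and $p\ge 2m+k$.*

*(i) Under Assumptions 1 and 2, an algorithm restricted to independence queries needs at least $\frac23\binom{p-2m}{k}-1$ queries to find any sufficient adjustment set with fewer than $m$ elements. For $m=k+1$, the family can be chosen so that the algorithm of §3 succeeds from $O(p^2)$ observations.*

*(ii) Let $k\ge1$, $e\ge0$ and $p\ge k+e+2$. Under Assumptions 1 and 2, listing the sufficient adjustment sets of size at most $k+e$ needs at least $\frac23\binom{p-k-1}{e+1}-1$ queries, even when both kinds are allowed.*

*(iii) Suppose Assumptions 1 and 2 hold for $X$ together with two unobserved covariates, neither a parent of $T$ or $Y(t)$. Then the lower bound in (i) holds even when both kinds of query are allowed.*

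With $m=k+1=\lfloor p/4\rfloor$, the bound in (i) is $2^{p/2-O(\log p)}$. Rank queries are thus exponentially more powerful than independence queries in a model without latent variables. For fixed $e$ and $k\le p/2$, part (ii) and Theorem 2 give query complexity $p^{e+\Theta(1)}$.

With $k=1$ and $e=\lfloor p/2\rfloor-2$, part (ii) gives $\Omega(2^p/\sqrt p)$. This confirms the view of Luo et al. (2024) for the entire collection $\mathcal A_t$. These bounds concern query algorithms, and do not cover other uses of the numerical entries of $\Sigma$.

## Appendix A. Proofs of the results

### A.1 Proof of formula (3)

Given disjoint $U,U'$, let $C$ and $C'$ be the two sets counted in (3). If the first path of a trek avoids $C$, then following it backwards from $A$ shows that it lies in $U$. Likewise, a second path that avoids $C'$ lies in $U'$. The two paths share their source, so these cannot both happen. Hence $(C,C')$ t-separates $A$ from $B$.

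Conversely, let $(C,C')$ be a t-separating pair. Let $U$ consist of the vertices having a directed path to $A$ that avoids $C$, and define $U'$ in the same way from $B$ and $C'$. Then $U\cap U'=\emptyset$, and the two sets counted in (3) lie in $C$ and $C'$ respectively. ∎

### A.2 Proof of Proposition 1

*(i)* The first case is the definition of $\mathcal M(G)$. For the others, fix a topological order. It suffices to show that the regression of each $v$ on its predecessors has coefficient zero at every non-parent $u$. By the Markov property, $X_u$ and $X_v$ are independent given the other predecessors of $v$. This settles the second case.

In the third case, the coordinates of $\zeta(X)$ up to $v$ have density $e^{q_0}+e^{q_1}$, where the quadratic $q_s$ comes from the group $T=s$. Put $d=q_1-q_0$ and $c_s=\partial_u\partial_vq_s$. Conditional independence gives $\partial_u\partial_v\log(e^{q_0}+e^{q_1})=0$, that is,

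$$c_0+(c_0+c_1+\partial_ud\,\partial_vd)\,e^d+c_1e^{2d}=0.$$

If $d$ is constant, then $c_0=c_1$ and so $c_0=0$. Otherwise, restrict to a line on which $d$ is nonconstant. There the growth rates of $1,e^d,e^{2d}$ make them linearly independent over the polynomials, and again $c_0=0$. Hence the required coefficient vanishes in the group $T=0$.

*(ii)* By Assumption 1, (1) holds exactly when $S$ meets all paths from $T$ to $Y(t)$ in the moral graph of the ancestors of $S$, $T$ and $Y(t)$. This graph is the moral graph of $\mathrm{an}(A_T\cup A_Y\cup S)$ with cliques added on $A_T+T$ and $A_Y+Y(t)$. A shortest path avoiding $S$ uses added edges only in its first and last steps. The claim now follows from (4). ∎

### A.3 Proof of Lemma 1

Put $Z=S^*+a+b$. By (4), adding an ancestor of $Z$ to $S^*$ preserves separation, so $Z$ is ancestral. The vertices $a,b$ are nonadjacent in its moral graph. Thus $Z$ contains no common child of $a,b$ and no descendant of one.

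If $w\notin Z$ has all its parents in $Z$, then $Z+w$ is ancestral. Since $w$ could not be added, $a$ and $b$ are adjacent in the moral graph of $Z+w$, so $w$ is their common child. Every vertex outside $Z$ is such a $w$ or descends from one. Hence $V\setminus Z$ consists exactly of the common children and their descendants, which proves the lemma. ∎

### A.4 Proof of Lemma 2

Let $(U,U')$ attain the minimum in (3). Replacing $A$ by $A\cup\mathrm{fa}(U)$ does not change the value of this pair, so maximality gives $\mathrm{fa}(U)\subseteq A$. Similarly $\mathrm{fa}(U')\subseteq B$. Put

$$N=A\cup B,\qquad E=U\cup U',\qquad D=N\setminus E.$$

Then

$$r(A,B)=|A\setminus U|+|B\setminus U'|=|A\cap B|+|D|. \tag{8}$$

Fix a topological order of $G$. It is used only in the proof.

**Proof of (i).** Apply (3) to $(A\cap W,B\cap W)$ with the pair $(U\cap W,U'\cap W)$. Since $W$ is ancestral,

$$r(A,B)=r(A\cap W,B\cap W)\le |(A\setminus U)\cap W|+|(B\setminus U')\cap W|.$$

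Comparison with (8) shows that $D\subseteq W$. Also $D\neq\emptyset$ by (8). Let $q$ be the first vertex of $W\setminus E$. All its parents lie in $E$.

Suppose they all lie in $A$, and use the pair $(U+q,U')$ in (3). If $q\in A$, we get $r(A,B)\le r(A,B)-1$. If $q\notin A$, we get $r(A+q,B)\le r(A,B)$, contrary to maximality. So $q$ has a parent in $E\setminus A=E\cap R$. By symmetry it has a parent in $E\cap L$.

**Proof of (ii).** For $u\in Z\subseteq N$, regress variable $u$ on its predecessors in $Z$ under the covariance $\Sigma$. Let $\theta_u\in\mathbb R^Z$ be the coefficient vector of the standardized residual. Then $\theta_u(u)>0$ and

$$\Theta^Z=\sum_{u\in Z}\theta_u\theta_u^\top.$$

Deleting $v$ from $Z$ leaves unchanged every $\theta_u$ with $\theta_u(v)=0$. We also need the following fact:

$$\operatorname{supp}\theta_u\text{ is a clique of }H(Z). \tag{9}$$

To prove it, let $Z_u$ consist of $u$ and its predecessors in $Z$. Each other vertex of the support is joined to $u$ by a path in the moral graph of $\mathrm{an}(Z_u)$ whose interior avoids $Z_u$. The interior vertices precede $u$, so they avoid $Z$. In this moral graph, the neighbours of $u$ are its parents, which are pairwise adjacent. Any two of the paths can therefore be joined without passing through $u$. All the resulting paths lie in the moral graph of $\mathrm{an}(Z)$, which proves (9).

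Now define

$$\Gamma=\sum_{u\in E\cap Z}\theta_u\theta_u^\top,\qquad \Psi=\sum_{u\in D\cap Z}\theta_u\theta_u^\top,\qquad C=\Theta^Z_{L\cap Z,\,R\cap Z}.$$

By (5), $\rho(Z)=\operatorname{rank}C$. We show that four properties hold throughout peeling.

- **(P1)** For $u\in E\cap Z$, the support of $\theta_u$ lies in $A$ or in $B$.
- **(P2)** $\operatorname{rank}C=|D\cap Z|$.
- **(P3)** Deleting one row or one column of $C$ does not lower its rank. Equivalently, neither its column space nor its row space contains a coordinate vector.
- **(P4)** For every positive diagonal $\Delta$, some $\widetilde\Sigma\in\mathcal M(G)$ satisfies $(\widetilde\Sigma_{Z,Z})^{-1}=\Delta\Gamma\Delta+\Psi$.

By (P1), the $L\times R$ block of $\Gamma$ vanishes, so

$$C=\sum_{d\in D\cap Z}\theta_{d,L}\,\theta_{d,R}^\top, \tag{10}$$

where the second subscript denotes restriction. By (P2), the support of each $\theta_d$ in (10) must then meet both $L$ and $R$.

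*The initial set $Z=N$.* For $u\in E$, all parents of $u$ lie in $N$, so $\theta_u$ is the vector $\phi_u$ of (2). This gives (P1). Equation (8) gives (P2).

For $a\in L$, maximality and (5) give

$$|A\cap B|+1+\operatorname{rank}C_{L-a,R}=r(A,B+a)>|A\cap B|+\operatorname{rank}C.$$

This and the symmetric inequality give (P3).

For (P4), replace $\phi_u$ by $\Delta\phi_u$ for every $u\in E$. The new vectors still satisfy (2). The full precision matrix changes only in its $N\times N$ block, by $\Delta\Gamma\Delta-\Gamma$. Its Schur complement $\Theta^N$ changes by the same amount.

*Deleting a one-sided vertex.* Suppose that $v$ and its neighbours lie in $A$; the other case is symmetric. By (9), every $\theta_u$ with $\theta_u(v)\ne0$ is supported in $A$. None of these $u$ can belong to $D$. Thus $v\in E$, row $v$ of $\Psi$ is zero, and the deletion leaves the rest of $\Psi$ unchanged.

Suppose $u\ne v$ and $\theta_u(v)\neq0$. The new $\theta_u$ is proportional to column $u$ of $\Theta^{Z_u-v}$, which is a combination of columns $u$ and $v$ of $\Theta^{Z_u}$. These two columns are

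$$\theta_u(u)\,\theta_u\qquad\text{and}\qquad\sum_{w\in Z_u}\theta_w(v)\,\theta_w,$$

and both are supported in $A$. Hence (P1) persists.

Since $\Theta^Z_{vb}=0$ for all $b\in R\cap Z$, taking the Schur complement at $v$ changes $C$ at most by removing a zero row. Hence (P2) and (P3) persist.

Write $\Gamma/v$ for the Schur complement of $\Gamma$ at $v$. Because row $v$ of $\Psi$ is zero, the Schur complement of $\Delta\Gamma\Delta+\Psi$ is $\Delta(\Gamma/v)\Delta+\Psi$ on $Z-v$. Taking $\Delta=I$ identifies $\Gamma/v$ as the new $\Gamma$, so (P4) persists.

*Deleting a reducing vertex.* We first show that a reducing vertex $v$ has $\Gamma_{vv}=0$. Suppose instead that $\Gamma_{vv}>0$. Apply (P4) with $\Delta_{vv}=\tau$ and all other diagonal entries equal to $1/\tau$. For $a\in (L\cap Z)-v$ and $b\in (R\cap Z)-v$, the $(a,b)$ entry of $(\widetilde\Sigma_{Z-v,Z-v})^{-1}$ is

$$C_{ab}-\frac{(\Gamma_{av}+\Psi_{av})(\Gamma_{vb}+\Psi_{vb})}{\tau^2\Gamma_{vv}+\Psi_{vv}}.$$

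As $\tau\to\infty$, this block tends to $C$ with at most one row or one column removed. By (P3), the limit has rank $\rho(Z)$, so the block has rank at least $\rho(Z)$ for large $\tau$. Rank faithfulness and (5) then give $\rho(Z-v)\ge\rho(Z)$, a contradiction.

Thus $\theta_u(v)=0$ for all $u\in E\cap Z$. In particular $v\in D$, these vectors are unchanged, and (P1) persists. The Schur complement of $\Delta\Gamma\Delta+\Psi$ is now $\Delta\Gamma\Delta+\Psi/v$, so (P4) persists.

Let $C^-$ be the new $C$, padded with a zero row if $v\in L$ or a zero column if $v\in R$. The Schur complement formula gives $C=C^-+xy^\top$ for some vectors $x,y$. The rank therefore falls by exactly one, which gives (P2). Moreover, the inclusion

$$\operatorname{col}C\subseteq\operatorname{col}C^-+\operatorname{span}\{x\}$$

is an equality by dimension, so $\operatorname{col}C^-\subseteq\operatorname{col}C$. The same holds for row spaces, which gives (P3).

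*A deletion is always available.* Let $v$ be the last vertex of a nonempty $Z$. Column $v$ of $\Theta^Z$ is then proportional to $\theta_v$. If $v\in E$, then $v$ is one-sided by (P1). If $v\in D$, deleting it removes one term of (10) and leaves the others unchanged, so $v$ is reducing by (P2).

Peeling therefore reaches the empty set. We showed that every reducing vertex lies in $D$, so each vertex of $E$ is one-sided when deleted. ∎

### A.5 Proof of Theorem 1

*Submodularity.* Consider the matrix $(I_p,\Sigma)$. The columns of $I_p$ indexed by $V\setminus A$, together with the columns of $\Sigma$ indexed by $B$, have rank $r(A,B)+p-|A|$. Submodularity of column rank gives the standard inequality

$$r(A,B)+r(A',B')\ge r(A\cup A',B\cap B')+r(A\cap A',B\cup B').$$

Since $r$ is monotone in each argument, $g(\mathcal X)+g(\mathcal X')\ge g(\mathcal X\cup\mathcal X')+g(\mathcal X\cap\mathcal X')$.

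*Optimality.* By Lemma 1, every pair in $\mathcal E$ is an edge of the moral graph of $W$. Let $S\subseteq W$ be a minimum separator of $A_0$ and $B_0$, and remove it from this graph. Let $A'$ consist of $S$ and the components meeting $A_0$. Let $B'$ consist of $S$ and all other components.

Then $A_0\subseteq A'$ and $B_0\subseteq B'$, and $r(A',B')=|S|$ by (4). Each pair in $\mathcal E$ lies inside $A'$ or inside $B'$. Hence $\min g\le|S|$ in every round. If Step 3 returns $A\cap B$, this set separates $A$ and $B$, and so separates $A_0$ and $B_0$. Its size is $\min g\le |S|$, so it is a minimum separator.

*Termination.* Suppose Step 3 does not return. The sets from Step 1 lie in $W$, and Step 2 preserves the rank. Thus $r(A\cap W,B\cap W)=r(A,B)$, and Lemma 2(i) gives $a\in L\cap E$ and $b\in R\cap E$ with a common child in $W$.

By Lemma 2(ii), the first of $a,b$ to be deleted is one-sided at that moment. They are therefore nonadjacent in the current $H(Z)$, so $Z-a-b$ separates them, and Step 4 records $\{a,b\}$. This pair is new, because each earlier pair lies inside $A$ or inside $B$. Hence there are at most $\binom p2+1$ rounds.

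*Cost.* Step 2 needs one pass through the vertices for each of the two sets. Peeling needs $O(p^2)$ ranks per deletion. Each of the $O(p^2)$ applications of Lemma 1 needs $O(p^2)$ ranks. The final assertion of the theorem follows from Proposition 1(ii). ∎

### A.6 Proof of Theorem 2

A vertex with $\kappa(I+v)=\kappa(I)$ belongs to a minimum separator of $A_T\cup I$ and $A_Y\cup I$. Hence

$$A_T\cup A_Y\cup I\subseteq K_I\subseteq\mathrm{an}(A_T\cup A_Y\cup I).$$

For $I\subseteq S\subseteq K_I$, it follows that $\mathrm{an}(A_T\cup A_Y\cup S)=\mathrm{an}(K_I)$. By (4) and the path description of $H(K_I)$, every such $S$ satisfies

$$S\in\mathcal A_t\iff S\text{ meets every }A_T\text{–}A_Y\text{ path in }H(K_I). \tag{11}$$

Every smallest set lies in $K_\emptyset$, so (i) follows.

For (ii), build a tree with root $(\emptyset,\emptyset)$. A node $(I,F)$ represents the sets $S\in\mathcal A_t$ with $I\subseteq S$, $S\cap F=\emptyset$ and $|S|\le k+e$. Those contained in $K_I$ are assigned to this node. For each $v\notin K_I\cup F$, create the child

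$$\big(I+v,\ F\cup\{u\notin K_I:u<v\}\big),$$

unless $\kappa(I+v)>k+e$. This child represents those remaining sets whose least element outside $K_I$ is $v$. Every required set is therefore assigned to exactly one node.

By (6), $\kappa$ increases by at least one from a node to its child, so the depth is at most $e$. Distinct nodes have distinct sets $I$, since each branch forbids the vertices chosen by its earlier siblings. There are thus at most $b_e$ nodes, and each takes polynomial time to construct.

At a node, use (11) and decide successively whether each vertex of $K_I$ belongs to $S$. A partial decision can be tested for extendability by one minimum cut computation, in which included vertices are removed and excluded vertices have infinite capacity. Following only extendable decisions takes polynomial time per listed set and needs no further ranks. ∎

### A.7 Proof of Corollary 1

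We follow the cut comparison of Smucler et al. (2022), now in the computed graph. Attach $T$ to $A_T$ and $Y(t)$ to $A_Y$ in $H(K_\emptyset)$. A maximum flow gives the minimum cut $S^*$ whose $Y(t)$-component is contained in that of every other minimum cut $S$. Then $S^*$ separates $S$ from $A_Y$, and $S$ separates $S^*$ from $A_T$. By (4) and Assumption 1,

$$Y(t)\perp\!\!\!\perp X_S\mid X_{S^*},\qquad T\perp\!\!\!\perp X_{S^*}\mid X_S.$$

Write $\nu_S=\operatorname{Var}\{Y(t)\mid X_S\}$. The first relation gives $\nu_S\ge E(\nu_{S^*}\mid X_S)$, and the second gives $\pi_{S^*}=E(\pi_S\mid X_{S^*})$. By Jensen's inequality,

$$E\{(\pi_S^{-1}-1)\nu_S\}\ge E\{(\pi_S^{-1}-1)\nu_{S^*}\}\ge E\{(\pi_{S^*}^{-1}-1)\nu_{S^*}\}.$$

Hence $\sigma^2(S)\ge\sigma^2(S^*)$. ∎

### A.8 Proof of Proposition 2

By Weyl's inequality, each singular value of a submatrix moves by at most $c$. In an inspected submatrix, zero singular values stay at most $c$, and nonzero ones stay at least $\gamma-c>c$. By induction on the queries, the sample run coincides with the population run. ∎

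### A.9 Proof of Theorem 3

Hiding a separator in an almost complete DAG is a known device for independence queries (Mokhtarian et al., 2021; Zhang et al., 2024). We adapt it to adjustment sets and ranks.

*The graphs.* Take disjoint sets $J,J',M$. For $S\subseteq M$, order the vertices as $S,J,J',M\setminus S$. Let $G_S$ contain all forward edges except those from $J$ to $J'$. The three families are as follows.

- For (i), take $|J|=|J'|=m$, $|M|=p-2m$ and $|S|=k$. Put $A_T=J$ and $A_Y=J'$.
- For (ii), take $J=\{u\}$, $J'=\{v\}$ and $|M|=p-2$. Fix $Q\subseteq M$ of size $k-1$, and let $S\supseteq Q$ have size $k+e$. Put $A_T=Q+u$ and $A_Y=Q+v$.
- For (iii), take $J=\{u\}$ and $J'=\{v\}$ with $u,v$ unobserved, $|M|=p-2m$ and $|S|=k$. Give each of $u,v$ a further $m$ observed children with no other parents. Let these two groups be $A_T$ and $A_Y$.

*The distributions.* Choose a generic linear Gaussian model with a continuous variable $T^*$ in place of $T$, and set $T=1\{T^*>0\}$. The result is Markov, since $T^*$ has no children.

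To check faithfulness, note that the probability of $T=1$ given any set of other variables is $\Phi(\ell)$, where $\Phi$ is the standard normal distribution function and $\ell$ is a positive multiple of the regression of $T^*$ on that set. So $T$ depends on a variable exactly when $T^*$ does, under the same conditioning.

Now consider two variables $a,b$ given a set $C$ and $T=1$. The mixed derivative of their log density is $-\Theta_{ab}+\alpha\beta(\log\Phi)''(\ell)$. Here $\Theta$ is the precision matrix of $(a,b,C)$, and $\alpha,\beta$ are the coefficients of $a,b$ in $\ell$. This vanishes identically only if $\Theta_{ab}=\alpha\beta=0$, in which case $a,b$ are also independent given $C$ and $T^*$. Faithfulness therefore passes from the Gaussian model to the binary one.

*Independence queries.* By faithfulness, a query about sets reduces to queries about pairs $a,b$ with the same conditioning set $C$. Suppose $C\cap M\ne S$. In the moral graph of the ancestors of $a,b,C$, the covariates outside $C$ form a connected set. Indeed, a vertex of $J$ and a vertex of $J'$ either have a common neighbour in $S\setminus C$ or have a common child in $(C\cap M)\setminus S$. The additional children in (iii) are attached to $u$ or $v$, which never lie in $C$.

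So independence holds exactly when one of $a,b$ is $T$ or $Y(t)$ and has all its parents in $C$. This *default answer* does not depend on $S$.

The set $S$ is itself sufficient. By the preceding paragraph, every sufficient set contains $A_T$, contains $A_Y$, or meets $M$ exactly in $S$. In particular, the minimum size is $k$ in all three families.

*Rank queries.* Let $J=\{u\}$ and $J'=\{v\}$. We claim that in $G_S$,

$$r(A,B)=\min(|A|,|B|)\quad\text{unless}\quad\{A,B\}=\{S+u,\,S+v\}. \tag{12}$$

First let $|A|=|B|$. Unless the two differences $A\setminus B$ and $B\setminus A$ are $\{u\}$ and $\{v\}$, they can be perfectly matched by edges of $G_S$. Giving nonzero coefficients to just these edges makes $\Sigma_{A,B}$ nonsingular. In the remaining case, the matrix is singular only if $A\cap B$ separates $u$ and $v$, which forces $A\cap B=S$.

If $0<|A|<|B|$, then $B$ has at least two subsets of size $|A|$, and at most one of them forms an exceptional pair with $A$. This proves (12).

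For (iii), first fix in (3) which additional children belong to $U$ and $U'$. Minimizing over the other vertices leaves a term independent of $S$ plus a rank $r(A^\circ,B^\circ)$ in $G_S$. The sets $A^\circ,B^\circ$ do not depend on $S$, and $A^\circ\cap M=A\cap M$. So in both (ii) and (iii), a rank query has a default answer that is correct unless $A\cap M=S$.

*Counting.* Fix the random choices of an algorithm that makes at most $q$ queries, and run it on the default answers. Each query has a different answer for at most one $S$. The output is correct for at most one $S$: in (i) and (iii) it must meet $M$ in $S$, and in (ii) $S$ is the only listed set avoiding $u$ and $v$. So these random choices succeed for at most $q+1$ values of $S$. Averaging over the random choices shows that $q+1$ is at least two thirds of the size of the family. This gives the three bounds.

*The sample size in (i).* Let $m=k+1$, let $o=m^{-1/2}(1,\ldots,1)^\top$, and let the columns of $\Xi$ be an orthonormal basis of $o^\perp$. With independent standard normal errors, put

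$$X_S=\varepsilon_S,\qquad X_J=\Xi X_S+\varepsilon_J,\qquad X_{J'}=\Xi X_S+\varepsilon_{J'},$$

$$X_w=p^{-1/2}o^\top(X_J+X_{J'})+\varepsilon_w\quad(w\in M\setminus S).$$

Then $\|\Sigma\|=O(1)$ and $\Sigma_{J,J'}=I-oo^\top$. For $w\notin J\cup S$, the row $\Sigma_{w,J'}$ has norm at most two and has inner product at least $p^{-1/2}$ with $o$. Hence the smallest singular value of $\Sigma_{J+w,J'}$ is at least $1/(4\sqrt p)$. The same holds with $J$ and $J'$ exchanged.

Perturb the parameters slightly to make the model generic. The algorithm then stops in its first round, at the pair $(J\cup S,J'\cup S)$. Each inspected matrix either has rank $k$ and contains $\Sigma_{J,J'}$, or has rank $k+1$ and contains one of the matrices just considered or its transpose. Thus $\gamma\ge1/(5\sqrt p)$, and (7) gives $n=O(p^2)$. ∎
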